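\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\SOn}{\mathrm{SO}(n)}
\newcommand{\On}{\mathrm{O}(n)}
\newcommand{\son}{\mathfrak{so}(n)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfO}{\boldsymbol{\Omega}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\title{A short derivation of the Cram\'er-Rao bounds\\
for synchronization of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

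\begin{document}
\maketitle

\begin{abstract}
In synchronization of rotations, one recovers $R_1,\ldots,R_N\in\SOn$ from
noisy observations of the products $R_iR_j^\top$ along the edges of a graph.
Boumal, Singer, Absil and Blondel proved that, for independent and
conjugation-invariant noise, the Fisher information matrix of this problem is a
weighted graph Laplacian tensored with the identity, and they deduced
Cram\'er-Rao bounds. We prove their formula in half a page, for all $n$ and
under the same assumptions. We then obtain the anchored and anchor-free bounds,
curvature terms included, from one inequality along a geodesic, without quoting
any intrinsic Cram\'er-Rao theorem. Explicit remainders take the place of the
informal hypothesis of a large signal-to-noise ratio.

\medskip\noindent
Keywords: synchronization of rotations, Fisher information, Cram\'er-Rao
bounds, graph Laplacian, effective resistance.
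\end{abstract}

\section{Introduction}

In synchronization of rotations, each node $i$ of a graph carries an unknown
matrix $R_i\in\SOn$, and each edge $(i,j)$ carries a noisy observation of
$R_iR_j^\top$. The goal is to recover the $R_i$'s. Nodes whose rotation is given
beforehand are called \emph{anchors}; when there are none, only relative
rotations can be identified. The problem arises in camera networks, robotic
mapping and cryo-electron microscopy. Cram\'er-Rao bounds (CRB's) tell how the
graph and the noise limit the accuracy of unbiased estimators.

\subsection{Previous work}

Barooah and Hespanha relate the estimation of translations on a graph to
effective resistances~\cite{BH}. Howard et al.\ give CRB's for translations and
for planar rotations~\cite{HCMC}. Boumal, Singer, Absil and Blondel treat $\SOn$
for all $n$~\cite{BSAB}. Their central theorem~\cite[Thm.~5.4]{BSAB} states that
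the Fisher information matrix (FIM) is
\begin{align}
  F=\frac1d\,(\Lap\otimes I_d),\qquad d=\frac{n(n-1)}{2},
  \label{eq:introF}
\end{align}
where $\Lap$ is the graph Laplacian, each edge being weighted by the information
in its measurement. Their CRB's~\cite[Thms.~6.1 and~6.2]{BSAB} result from
inserting~\eqref{eq:introF} into the intrinsic bounds of Smith~\cite{Smith}, as
adapted by Boumal to submanifolds and quotient manifolds~\cite{Boumal}.

The proof of~\eqref{eq:introF} in~\cite{BSAB} computes $F$ entry by entry from
the gradients of the log-likelihood at the nodes. Each edge thus appears in both
orientations, and the two must be related by an identity proved in an appendix.
One lemma shows that the score is centered. Another shows that its coordinates
are uncorrelated and have equal variance. The latter relies on a third lemma,
which constructs a suitable signed permutation in five cases.

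Since then, Chen et al.\ have computed the FIM of pose graphs with Langevin
noise on the rotations~\cite{CHZD}. Bonnabel and Barrau~\cite{BB} and Khan and
Chirikjian~\cite{KC} derive CRB's on Lie groups and on homogeneous spaces,
respectively, by group-theoretic means. These two works concern the passage from
a FIM to a bound, and both assume that the estimator is suitably concentrated.

\subsection{Contributions and outline}

Section~\ref{sec:model} fixes the model. In Section~\ref{sec:fim} we
prove~\eqref{eq:introF} by computing the quadratic form of $F$ rather than its
entries. Each edge then appears once, and contributes a function of the
difference between the velocities of its endpoints. A single coordinate
reflection both centers and decorrelates the score. As a result, the reversed
edges, the separate centering lemma and the case analysis all disappear.

In Section~\ref{sec:crb} we deduce the CRB's. One could quote~\cite{Boumal} at
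this point, exactly as in~\cite{BSAB}. We give a direct proof instead, which
keeps the paper self-contained and makes the hypothesis of a large
signal-to-noise ratio (SNR) precise. For unbiased estimators with small errors,
we recover the main anchored and anchor-free bounds~\cite[(1.2), (1.3)]{BSAB}:
\begin{align}
  \E\dist^2(R_i,\hat R_i)
    &\geq (1-o(1))\,d^2\,(\Lap_A^\dagger)_{ii},
  \label{eq:introA}\\
  \E\dist^2(R_iR_j^\top,\hat R_i\hat R_j^\top)
    &\geq (1-o(1))\,d^2\,(e_i-e_j)^\top\Lap^\dagger(e_i-e_j).
  \label{eq:introB}
\end{align}
Here $\Lap_A$ is $\Lap$ with the rows and columns of the anchors replaced by
zeros. The two bounds have the same proof, which uses neither a quotient
manifold nor the Baker-Campbell-Hausdorff formula (Theorem~\ref{thm:scalar}).
The matrix bounds with curvature terms follow from the same lemma
(Theorem~\ref{thm:matrix}). Section~\ref{sec:comments} discusses the remainders
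and shows that they cannot be dropped.

The ingredients are classical. The idea of exploiting conjugation by signed
permutations is taken from~\cite{BSAB}, and Lemma~\ref{lem:white} is an
elementary instance of Schur's lemma. Replacing derivatives by finite
differences in a CRB goes back to Chapman and Robbins~\cite{CR}; for versions
with square roots of densities, see~\cite{IH}. The expansion in
Appendix~\ref{apdx:log} is the one behind Smith's curvature terms~\cite{Smith}.
Turning all nodes along one subgroup, at speeds given by an electric potential,
is the spin-wave deformation of statistical mechanics; Abbe et al.\ use a
related argument for synchronization on grids~\cite{AMMSS}.

\paragraph{Notation.}
We take $n\geq2$. Matrices carry the inner product
$\langle U,V\rangle=\trace(U^\top V)$ and its norm $\|\cdot\|$, which also define
the metric of $\SOn$. The $e_i$'s are standard basis vectors. The space $\son$
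of skew-symmetric matrices is identified with $\mathbb{R}^d$ through the
orthonormal basis $(e_ae_b^\top-e_be_a^\top)/\sqrt2$, $a<b$. Thus a tuple
$\bfO=(\Omega_1,\ldots,\Omega_N)\in\son^N$ is a vector of
$\mathbb{R}^N\otimes\mathbb{R}^d$. It represents the initial velocity of the
geodesic
$\bfR e^{t\bfO}=(R_1e^{t\Omega_1},\ldots,R_Ne^{t\Omega_N})$ of $\SOn^N$.
The symbol $\dagger$ denotes the Moore-Penrose pseudoinverse.

\section{The synchronization model}
\label{sec:model}

Let $\mathcal{E}$ be the edge set of a graph on $\{1,\ldots,N\}$, each edge
being listed once, as $(i,j)$ with $i<j$. The parameter is
$\bfR=(R_1,\ldots,R_N)\in\SOn^N$ and the measurements are
\begin{align}
  H_{ij}=Z_{ij}R_iR_j^\top,\qquad (i,j)\in\mathcal{E}.
\end{align}
The noise $Z_{ij}$ has density $f_{ij}$ with respect to the Haar probability
measure on $\SOn$. The assumptions are those of~\cite{BSAB}.

\begin{assumption}[regularity]\label{assu:smooth}
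The densities $f_{ij}$ are smooth and positive.
\end{assumption}
\begin{assumption}[independence]\label{assu:indep}
The matrices $Z_{ij}$, $(i,j)\in\mathcal{E}$, are independent.
\end{assumption}
\begin{assumption}[symmetry]\label{assu:inv}
$f_{ij}(QZQ^\top)=f_{ij}(Z)$ for all $Z\in\SOn$ and $Q\in\On$.
\end{assumption}

The joint density of the measurements is then
\begin{align}
  p_{\bfR}(H)=\prod_{(i,j)\in\mathcal{E}}f_{ij}(H_{ij}R_jR_i^\top).
  \label{eq:density}
\end{align}
The edge weights and the weighted Laplacian are defined by
\begin{align}
  w_{ij}=\E\|\grad\log f_{ij}(Z_{ij})\|^2,\qquad
  \Lap=\sum_{(i,j)\in\mathcal{E}}w_{ij}\,(e_i-e_j)(e_i-e_j)^\top.
  \label{eq:laplacian}
\end{align}

\section{The Fisher information matrix}
\label{sec:fim}

\begin{definition}[FIM]
The score at $\bfR$ in the direction $\bfO$ is
$S(\bfO)=\frac{\mathrm{d}}{\mathrm{d}t}\log p_{\bfR e^{t\bfO}}(H)\big|_{t=0}$.
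The FIM at $\bfR$ is the symmetric matrix $F$ such that
$\bfO^\top F\,\bfO=\E\{S(\bfO)^2\}$ for all $\bfO$, where $H$ has density
$p_{\bfR}$.
\end{definition}

We first look at a single measurement.

\begin{lemma}\label{lem:white}
Let $Z$ have a density $f$ which satisfies Assumptions~\ref{assu:smooth}
and~\ref{assu:inv}. Set $G=G(Z)=Z^\top\grad\log f(Z)\in\son$ and $w=\E\|G\|^2$.
Then, for every $\Omega\in\son$, the variable $\langle G,\Omega\rangle$ has mean
zero and variance $\frac wd\|\Omega\|^2$.
\end{lemma}

\begin{proof}
For $Q\in\On$, the map $Z\mapsto QZQ^\top$ is an isometric automorphism of
$\SOn$ which preserves $f$. Hence it preserves the Haar measure and the law of
$Z$, and $G(QZQ^\top)=QG(Z)Q^\top$. So $QGQ^\top$ has the same law as $G$.

Let $Q$ be the reflection of the $a$-th coordinate. Conjugation by $Q$ changes
the sign of the off-diagonal entries having $a$ as an index and fixes the
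others. Thus every entry of $G$ has mean zero. Moreover, given two distinct
entries above the diagonal, some index $a$ occurs in exactly one of them, so
their product has mean zero too. Finally, taking for $Q$ a permutation matrix
shows that all off-diagonal entries have the same variance. The $d$ coordinates
$\sqrt2\,G_{ab}$, $a<b$, are therefore centered and uncorrelated, with equal
variances which add up to $w$.
\end{proof}

\begin{theorem}[FIM for synchronization]\label{thm:fim}
Under Assumptions~\ref{assu:smooth}--\ref{assu:inv}, at every $\bfR\in\SOn^N$,
\[
  F=\frac1d\,(\Lap\otimes I_d).
\]
\end{theorem}

\begin{proof}
Along $\bfR e^{t\bfO}$, the argument of $f_{ij}$ in~\eqref{eq:density} is
$Z_{ij}R_ie^{t\Omega_j}e^{-t\Omega_i}R_i^\top$. At $t=0$ it equals $Z_{ij}$ and
has velocity $Z_{ij}R_i(\Omega_j-\Omega_i)R_i^\top$. With
$G^{(ij)}=Z_{ij}^\top\grad\log f_{ij}(Z_{ij})$, the chain rule gives
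\[
  S(\bfO)=\sum_{(i,j)\in\mathcal{E}}
  \big\langle G^{(ij)},\,R_i(\Omega_j-\Omega_i)R_i^\top\big\rangle.
\]
The terms are independent, and Lemma~\ref{lem:white} gives their means and
variances. Since conjugation by $R_i$ preserves the norm,
\[
  \E\{S(\bfO)^2\}
  =\frac1d\sum_{(i,j)\in\mathcal{E}}w_{ij}\|\Omega_i-\Omega_j\|^2
  =\frac1d\,\bfO^\top(\Lap\otimes I_d)\,\bfO. \qedhere
\]
\end{proof}

\section{Cram\'er-Rao bounds}
\label{sec:crb}

Let $A\subsetneq\{1,\ldots,N\}$ be the set of anchors, possibly empty. A tuple
$\bfR$ is \emph{admissible} if it takes the prescribed values on $A$. We discard
edges of weight zero, whose measurements are pure noise. As in~\cite{BSAB}, we
assume that every connected component contains an anchor if $A\neq\emptyset$,
and that the graph is connected if $A=\emptyset$. By~\eqref{eq:laplacian},
$x^\top\Lap x$ vanishes exactly when $x$ is constant on each component. The
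range of $\Lap_A$ (with $\Lap_\emptyset=\Lap$) is therefore
\begin{align}
  W=\begin{cases}
    \{x\in\mathbb{R}^N: x_i=0\text{ for all }i\in A\} & \text{if }A\neq\emptyset,\\
    \{x\in\mathbb{R}^N: x_1+\cdots+x_N=0\} & \text{if }A=\emptyset.
  \end{cases}
\end{align}
The quadratic forms of $\Lap$ and $\Lap_A$ agree on $W$.

The quantity to be estimated, or \emph{target}, is a function $\theta(\bfR)$
with values in a compact connected Riemannian manifold $\M$. We write
$\Log_x(y)$ for a shortest tangent vector at $x$ whose exponential is $y$, ties
being broken by any measurable rule.

\begin{definition}[unbiased estimator, covariance]
An estimator $\hat\theta$ is a measurable function of $H$ with values in $\M$.
Its error is $X=\Log_{\theta(\bfR)}(\hat\theta)$. It is unbiased if $\E X=0$ for
every admissible $\bfR$. Its covariance, in orthonormal coordinates, is
$C=\E\{XX^\top\}$, so that $\trace C=\E\dist^2(\theta(\bfR),\hat\theta)$.
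\end{definition}

Two more quantities enter the bounds. The first is the probability of a gross
error,
\begin{align}
  \tau=\mathbb{P}\{\|X\|>r\},\qquad
  r=\text{half the injectivity radius of }\M.
\end{align}
The second is the curvature matrix $R_m(C)$ of~\cite{Smith,BSAB}, defined by
\begin{align}
  R_m(C)\,v=\E\{\Riem(v,X)X\}=\sum_{k,\ell}C_{k\ell}\,\Riem(v,e_k)e_\ell.
\end{align}
Here $\Riem$ is the curvature tensor of $\M$, with the sign for which
$\langle\Riem(v,X)X,v\rangle\geq0$ on spheres. The map $R_m$ is linear and sends
symmetric matrices to symmetric matrices. In this section and in the appendix,
the constants $c$ and those implied by $O(\cdot)$ depend on $\M$ only.

\subsection{A bound along one geodesic}

The classical proof of the CRB differentiates the identity $\E X=0$. Because
$\Log$ is discontinuous on a compact manifold, we take a finite difference.

\begin{lemma}\label{lem:geodesic}
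Assume that the tuples $\bfR e^{t\bfO}$ are admissible and that
$\gamma(t)=\theta(\bfR e^{t\bfO})$ is a unit-speed geodesic. Let $v=\gamma'(0)$
and $\phi=\bfO^\top F\,\bfO$. For every unbiased estimator and every unit
tangent vector $u$ at $\gamma(0)$,
\begin{align}
  u^\top\Big(I-\frac13R_m(C)\Big)v
  \leq\sqrt{\phi\,u^\top Cu}+c\Big(\E\|X\|^3+\sqrt{(1+\phi)\tau}\Big).
  \label{eq:geodesic}
\end{align}
\end{lemma}

\begin{proof}
Let $0<t\leq1$ and $p_t=p_{\bfR e^{t\bfO}}$; expectations refer to $p_0$. Let
$X_t$ be $\Log_{\gamma(t)}(\hat\theta)$, brought back to $\gamma(0)$ by parallel
transport along $\gamma$. Taylor's formula (Appendix~\ref{apdx:log}) gives
\begin{align}
  X_t=X-tv+\frac t3\,\Riem(v,X)X
      +O\big(t^2+t\|X\|^3+\mathbf{1}_{\|X\|>r}\big).
  \label{eq:taylor}
\end{align}
Set $g=\langle u,X_t\rangle$. Unbiasedness says that $\int g\,p_t=0$ and
$\E X=0$. Hence
\begin{align}
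  \int g\,(p_t-p_0)=-\E g
  =t\,u^\top\Big(I-\frac13R_m(C)\Big)v+O\big(t^2+t\,\E\|X\|^3+\tau\big).
  \label{eq:lower}
\end{align}
By Theorem~\ref{thm:fim}, $F$ is constant, so
$\partial_s\sqrt{p_s}=\frac12\sqrt{p_s}\,\partial_s\log p_s$ has $L^2$ norm
$\frac12\sqrt\phi$ for every $s$. Thus $\delta=\sqrt{p_t}-\sqrt{p_0}$ has $L^2$
norm at most $\frac t2\sqrt\phi$. Also, $|g|$ is at most the diameter of $\M$,
and $\sqrt{\E g^2}\leq\sqrt{u^\top Cu}+O(t+\sqrt\tau)$ by~\eqref{eq:taylor}. The
Cauchy-Schwarz inequality yields
\begin{align}
  \int g\,(p_t-p_0)=2\int g\sqrt{p_0}\,\delta+\int g\,\delta^2
  \leq t\sqrt\phi\,\Big(\sqrt{u^\top Cu}+O(t+\sqrt\tau)\Big)+O(t^2\phi).
  \label{eq:upper}
\end{align}
Comparing~\eqref{eq:lower} with~\eqref{eq:upper} and dividing by $t$
gives~\eqref{eq:geodesic} with the remainder
\[
  O\big(\E\|X\|^3+t(1+\phi)+\tau/t+\sqrt{\phi\tau}\big).
\]
Choose $t=\sqrt{\tau/(1+\phi)}$, or let $t\to0$ if $\tau=0$.
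\end{proof}

\subsection{Individual and relative rotations}

We first take $\M=\SOn$, so that the constants do not depend on the graph.

\begin{theorem}[CRB for one rotation]\label{thm:scalar}
If $A\neq\emptyset$, let $\theta(\bfR)=R_i$ and $b=e_i$, with $i\notin A$.
If $A=\emptyset$, let $\theta(\bfR)=R_iR_j^\top$ and $b=e_i-e_j$, with $i\neq j$.
Let $\rho=b^\top\Lap_A^\dagger b$ be the corresponding effective resistance.
Every unbiased estimator of $\theta$ satisfies
\begin{align}
  \E\dist^2(\theta(\bfR),\hat\theta)
  \geq d^2\rho\,\Big(1-c\rho-c\sqrt{\tau/\rho}\Big),
\end{align}
where $c$ depends on $n$ only.
\end{theorem}

\begin{proof}
We may assume $\rho\leq1$ and $\trace C\leq d^2\rho$, since otherwise the claim
holds with any $c\geq1$. Then $\|R_m(C)\|$ and $\E\|X\|^3$ are $O(\rho)$.

Since $0\neq b\in W$, we have $\rho>0$. The potential
$x=\Lap_A^\dagger b/\rho\in W$ satisfies $b^\top x=1$ and
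$x^\top\Lap x=1/\rho$. For a unit vector $U\in\son$, let
$\bfO=(x_1U,\ldots,x_NU)$. Along $\bfR e^{t\bfO}$ the anchors stay fixed, and
the target follows the unit-speed geodesic $R_ie^{tU}$ or $R_ie^{tU}R_j^\top$.
By Theorem~\ref{thm:fim}, $\phi=1/(d\rho)$. Lemma~\ref{lem:geodesic} with $u=v$
reads
\[
  1-\varepsilon\leq\sqrt{v^\top Cv/(d\rho)},\qquad
  0\leq\varepsilon=O\big(\rho+\sqrt{\tau/\rho}\big).
\]
Hence $v^\top Cv\geq(1-2\varepsilon)\,d\rho$. As $U$ runs through an orthonormal
basis of $\son$, the vector $v$ runs through an orthonormal basis of the tangent
space. Summing the $d$ inequalities completes the proof.
\end{proof}

This proves~\eqref{eq:introA} and~\eqref{eq:introB} in the regime $\rho\to0$,
$\tau=o(\rho)$: the SNR grows, and gross errors contribute negligibly at the
scale of the bound. For $i\in A$, \eqref{eq:introA} is trivial.

\subsection{Anchored and anchor-free covariance}

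We now estimate all rotations at once. If $A\neq\emptyset$, the target is $\bfR$
itself and $\M=\mathcal{P}_A\cong\SOn^{N-|A|}$ is the set of admissible tuples.
If $A=\emptyset$, the target is the class
$\{(R_1Q,\ldots,R_NQ):Q\in\SOn\}$, and $\M=\mathcal{P}_\emptyset$ is the space of
classes, with the metric which makes $\theta$ a Riemannian submersion.

In both cases, the tangent space of $\M$ at $\theta(\bfR)$ is identified
isometrically with $V=W\otimes\mathbb{R}^d$, and for $\bfO\in V$ the curve
$\theta(\bfR e^{t\bfO})$ is the geodesic with initial velocity $\bfO$. This is
clear with anchors. Without anchors, the directions tangent to a class are the
tuples $(\Omega,\ldots,\Omega)$, whose orthogonal complement is $V$. The claim
follows because a Riemannian submersion maps horizontal geodesics to
geodesics~\cite[Ch.~7]{ONeill}.

We view $C$ and $R_m(C)$ as $dN\times dN$ matrices which vanish on $V^\perp$. By
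Theorem~\ref{thm:fim}, the pseudoinverse of the FIM projected onto $V$ is
\begin{align}
  B=d\,(\Lap_A^\dagger\otimes I_d).
\end{align}
This is the matrix called $F_A^\dagger$ (with anchors) or $F^\dagger$ (without)
in~\cite{BSAB}. Its range is $V$, and $BFB=B$.

\begin{theorem}[anchored and anchor-free CRB]\label{thm:matrix}
Every unbiased estimator on $\mathcal{P}_A$ or $\mathcal{P}_\emptyset$ satisfies
\begin{align}
  C&\succeq B-\frac13\big(R_m(C)B+BR_m(C)\big)-\eta\,\|B\|\,I,
  \label{eq:matrixC}\\
  C&\succeq B-\frac13\big(R_m(B)B+BR_m(B)\big)
            -\big(\eta+c\|C-B\|\big)\|B\|\,I,
  \label{eq:matrixB}
\end{align}
where $\eta=c\big(\E\|X\|^3+\sqrt{(1+\|F\|)\tau}\big)$ and $c$ depends on $n$
and $N$ only.
\end{theorem}

\begin{proof}
It suffices to test~\eqref{eq:matrixC} on a unit vector $u\in V$. Apply
Lemma~\ref{lem:geodesic} with $\bfO=v=Bu/\|Bu\|$, for which
$\phi=u^\top Bu/\|Bu\|^2\leq\|F\|$. Multiplying by $2\|Bu\|$, we get
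\[
  2u^\top Bu-\frac23\,u^\top R_m(C)Bu
  \leq2\sqrt{u^\top Bu\cdot u^\top Cu}+\eta\|B\|
  \leq u^\top Bu+u^\top Cu+\eta\|B\|.
\]
This is~\eqref{eq:matrixC}. Inequality~\eqref{eq:matrixB} follows because
$R_m(C)-R_m(B)=R_m(C-B)$.
\end{proof}

Inequality~\eqref{eq:matrixB} is~\cite[Thms.~6.1 and~6.2]{BSAB}, with its last
term in place of the words ``at large SNR''. To leading order, it gives
$C\succeq d(\Lap_A^\dagger\otimes I_d)$ and
$\trace C\geq d^2\trace\Lap_A^\dagger$.

\begin{example}[rotations in the plane and in space]
For $n=2$, $\M$ is flat and $R_m=0$. For $n=3$ with anchors, each factor
$\mathrm{SO}(3)$ of $\M$ has constant curvature $1/8$. Thus $R_m(C)$ is block
diagonal, with blocks $\frac18(\trace(C_{ii})I_3-C_{ii})$, where the $C_{ii}$'s
are the $3\times3$ diagonal blocks of $C$. If $D$ is the diagonal part of
$\Lap_A^\dagger$, then $R_m(B)=\frac34D\otimes I_3$, and the main term
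of~\eqref{eq:matrixB} is
\[
  3\Big(\Lap_A^\dagger-\frac14\big(D\Lap_A^\dagger+\Lap_A^\dagger D\big)\Big)
  \otimes I_3,
\]
in agreement with~\cite[\S6.1]{BSAB}.
\end{example}

\section{Comments on the bounds}
\label{sec:comments}

\subsection{The remainders are negligible at large SNR}

Fix the graph and let the weights be of order $\sigma^{-2}$, with $\sigma\to0$.
Then $\rho$ and $\|B\|$ are of order $\sigma^2$. If $\E\|X\|^3=o(\sigma^2)$, then
$C\to0$ and, by Markov's inequality, $\tau=o(\sigma^2)$. All remainders in
Theorems~\ref{thm:scalar} and~\ref{thm:matrix} are then $o(\sigma^2)$, that is,
negligible against the leading term.

If moreover $\E\|X\|^8=O(\sigma^8)$, then $\eta=O(\sigma^3)$. The remainder
in~\eqref{eq:matrixC} is then $O(\sigma^5)$, below the scale $\sigma^4$ of the
curvature terms. The remainder in~\eqref{eq:matrixB} is $O(\sigma^4)$ in
general, and it is $o(\sigma^4)$ for asymptotically efficient estimators,
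meaning those with $C=B+o(\sigma^2)$. For other estimators, we claim accuracy at
order $\sigma^4$ only for the form~\eqref{eq:matrixC}.

\subsection{A remainder is unavoidable}

Without a remainder, the bounds fail at arbitrarily large SNR. Let $n=N=2$ and
$A=\{2\}$, and consider the estimator $\hat R_1=H_{12}R_2=Z_{12}R_1$. Let the
angle $\alpha\in[-\pi,\pi]$ of $Z_{12}$ have density proportional to
$e^{-\alpha^2/2\sigma^2}$. The estimator is unbiased because this density is
even, and $s^2=\E\{\alpha^2\}<\sigma^2$ because it is a truncated Gaussian.
Arc length on $\mathrm{SO}(2)$ is $\sqrt2$ times the angle, so
\[
  \trace C=2s^2,\qquad \frac1\rho=w_{12}=\frac{s^2}{2\sigma^4},\qquad
  \frac{\trace C}{d^2\rho}=\frac{s^4}{\sigma^4}<1.
\]
The density is positive and Lipschitz on the circle. Convolving it with a
narrow, smooth, even probability kernel enforces
Assumptions~\ref{assu:smooth}--\ref{assu:inv} and changes $\trace C$ and
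$w_{12}$ as little as we wish. The strict inequality thus persists, for every
$\sigma>0$, although the curvature is zero.

\section{Conclusions and perspectives}

The Laplacian form of the FIM comes from three facts. The score of an edge
depends on $\bfO$ only through $\Omega_i-\Omega_j$, the scores of distinct edges
are independent, and symmetry makes each of them centered and isotropic. The
CRB's then follow by moving the parameter along a well-chosen geodesic.

The authors of~\cite{BSAB} expect similar formulas for other Lie groups. The
proof of Theorem~\ref{thm:fim} applies to any compact Lie group with a
bi-invariant metric, as soon as the conclusion of Lemma~\ref{lem:white} holds.
This is the case for conjugation-invariant noise when the Lie algebra is simple.
Indeed, the mean of $G$ is then fixed by the adjoint action, hence zero, and the
eigenspaces of its covariance are ideals, so that the covariance is scalar.
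Noncompact groups, such as that of rigid motions, require other arguments.

\appendix

\section{Proof of the expansion~\eqref{eq:taylor}}
\label{apdx:log}

Fix the value $y$ of the estimator. If $\|X\|>r$ or $t>r/2$, the estimate holds
because all its terms are bounded. Otherwise $\dist(\gamma(t),y)\leq3r/2$, which
is less than the injectivity radius. Hence $X_t$ and the geodesics
\[
  \Gamma(s,t)=\Exp_{\gamma(t)}\big(s\Log_{\gamma(t)}(y)\big),\qquad 0\leq s\leq1,
\]
depend smoothly on $(t,\gamma(0),v,X)$, which ranges over a compact set. In
particular, $X_t=X+t\dot X_0+O(t^2)$.

The Jacobi field $J(s)=\partial_t\Gamma(s,0)$ is uniformly bounded for the same
reason. It satisfies $J(0)=v$, $J(1)=0$ and, by symmetry of the connection,
$J'(0)=\dot X_0$. The geodesic $\Gamma(\cdot,0)$ has length $\|X\|$, so in a
parallel frame along it the curvature tensor varies by $O(\|X\|)$. The Jacobi
equation therefore reads
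\[
  J''=-\Riem(J,X)X+O(\|X\|^3).
\]
Thus $J''=O(\|X\|^2)$, and the boundary values give $J(s)=(1-s)v+O(\|X\|^2)$.
Substituting this in the Jacobi equation and applying Taylor's formula,
\[
  0=J(1)=v+\dot X_0+\int_0^1(1-s)J''(s)\,\mathrm{d}s
   =v+\dot X_0-\frac13\,\Riem(v,X)X+O(\|X\|^3).
\]
Solving for $\dot X_0$ proves~\eqref{eq:taylor}. \qed

\end{document}
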